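\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{THEOREM}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Rea}{{\rm Re}\,}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Condensation in a Disordered One-Dimensional Gas]{Bose Einstein Condensation in a Disordered One-Dimensional Gas beyond the Gross-Pitaevskii Regime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the ground state of $N$ bosons on the unit interval with a contact interaction of strength $\gamma/N$. For every nonnegative external potential we improve the error factor $N^{-1/3}$ in the energy and depletion bounds of Seiringer, Yngvason and Zagrebnov to the optimal $N^{-1}$. For potentials whose local averages stay below the mean interaction potential, among them dense Poisson scatterers of moderate strength, we show that the number of particles outside the condensate lies between constant multiples of $\sqrt\gamma$ and $\sqrt\gamma\ln\gamma$ for all large $\gamma\le N^2$. Complete condensation thus holds for $\gamma\ll(N/\ln N)^2$. For the homogeneous gas on a ring this condition is also necessary.
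\end{abstract}

\maketitle

\section{Introduction}

Phase fluctuations are expected to destroy Bose-Einstein condensation (BEC) in a one-dimensional gas even at zero temperature, but at weak coupling only on exponentially large length scales \cite{Hal,PSW,MC}. For the Lieb-Liniger model \cite{LL} of $N$ bosons on the unit interval with coupling $\gamma/N$, the predicted depletion of the condensate is of order $\sqrt\gamma\ln\gamma/N$. Complete BEC should therefore persist as long as $\gamma\ll(N/\ln N)^2$.

In this paper we prove that it does, also in the presence of disorder. Our starting point is the work of Seiringer, Yngvason and Zagrebnov \cite{SYZ}, who established BEC in an arbitrary nonnegative potential, in particular for Poisson scatterers of density $\nu$ and strength $\sigma$. Their bound on the depletion is proportional to $N^{-1/3}$ and to the inverse gap of a mean-field Hamiltonian. Combined with their gap estimate, it allows $\gamma$ and $\nu\sigma$ to grow at most like $(\ln N)^2$. Even with a gap of order one it requires $\gamma\ll N^{2/9}$.

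There are three parts. In Section 2 we replace $N^{-1/3}$ by $N^{-1}$, uniformly in the potential. For a gap of order one this gives BEC for $\gamma\ll N^{2/3}$.

Section 3 contains the main result, which reaches the predicted threshold under a condition on the local averages of the potential. Its proof does not use the gap. We define a coarse-grained phase and derive an infrared bound for it from the positivity of the ground state.

In the first appendix we show that the logarithm in our bound is really present for the homogeneous gas on a ring. A second appendix verifies our condition for Poisson scatterers.

Let us compare with other work. For fixed $\gamma$ and a fixed potential, the rate $N^{-1}$ belongs to the Bogoliubov theory of mean-field systems \cite{Sei,LNSS}, so the point of Section 2 is the uniformity. For elongated three-dimensional traps, \cite{LSY} proves BEC in the regions corresponding to bounded $\gamma$. Superfluidity in the model of \cite{SYZ} is studied in \cite{KMSY}. For impenetrable scatterers, \cite{KPS} obtains generalized condensation by applying the method of \cite{SYZ} in each subinterval. BEC in the three-dimensional thermodynamic limit is treated in the recent preprint \cite{OAI} by averaging over random routes through space, which is not possible on a line. Our local occupation estimates, like those in \cite{OAI}, come from inserting cutoffs in the ground state representation.

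Several ideas below are borrowed. A coarse-grained phase is the basis of the physical theory of quasi-condensates \cite{MC}. Estimating a ground state correlation by a susceptibility and a double commutator is familiar from \cite{KLS}, where the susceptibility is controlled by reflection positivity. We control it by writing the observable as a divergence, as one does for reversible Markov processes \cite{KV}.

\section{The Many-Body Model and BEC in a General Potential}

Let $V$ be a finite nonnegative measure on $[0,1]$ and $\gamma>0$. The Hamiltonian is
\beq\label{ham}
H=\sum_{i=1}^N\left(-\partial_i^2+V(x_i)\right)+g\sum_{i<j}\delta(x_i-x_j),\qquad g=\gamma/N .
\eeq
The boundary conditions may be Dirichlet, as in \cite{SYZ}, or periodic. In the latter case distances are measured on the circle. The normalized ground state $\Psi$, with energy $E$, is continuous and positive in the interior. It is also the ground state without Bose symmetry, and
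\beq\label{gsr}
\langle F\Psi,(H-E)F\Psi\rangle=\sum_i\int|\partial_iF|^2\,\Psi^2
\eeq
whenever $F\Psi$ is in the form domain. We write $a_x$ and $a(f)$ for annihilation operators, and $N_I$ for the number of particles in an interval $I$.

Let $\psi_0\geq0$ be the normalized minimizer of the Gross-Pitaevskii (GP) functional $\int(|\psi'|^2+V|\psi|^2+\frac\gamma2|\psi|^4)$, and $e_0$ its energy. They are the ground state and the lowest eigenvalue of
\[
h=-\partial^2+V+\gamma\psi_0^2-\frac\gamma2\int\psi_0^4 .
\]
The next eigenvalue of $h$ is $e_1$, and $N_0=\|a(\psi_0)\Psi\|^2$. In this section $c$ and $C$ denote positive universal constants.

\begin{Theorem}[Energy bounds]\label{thm:en}
\beq
e_0\geq \frac EN\geq e_0-C\,\frac{\gamma\sqrt{1+e_0}}N .
\eeq
\end{Theorem}

\begin{Theorem}[BEC]\label{thm:bec}
\beq
1-\frac{N_0}N\leq \frac CN\,\frac{\gamma\sqrt{1+e_0}}{e_1-e_0}.
\eeq
\end{Theorem}

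In the Dirichlet case $e_0\geq\max\{\pi^2,\gamma/2\}$, and hence $\gamma\sqrt{1+e_0}\le Ce_0\min\{\gamma^{1/2},\gamma\}$. Thus Theorems 2.1 and 2.2 of \cite{SYZ} hold with $N^{-1}$ in place of $N^{-1/3}$.

\subsection{An Auxiliary Problem}

Let $\phi$ be a real, bounded, normalized function on an interval $I$. Let $\mathfrak h$ be a real self-adjoint operator on $L^2(I)$ with discrete spectrum and form domain in $H^1(I)$. Assume that $\mathfrak h\phi=0$, and that the other eigenvalues $\eps_l$ satisfy $\eps_l\geq\Delta>0$ and $\tau=\sum_l\eps_l^{-1}<\infty$. Given $\bar m>0$, put
\[
U=g\int\phi^4,\qquad \beta=g\bar m\|\phi\|_\infty^2\geq U\bar m .
\]

\begin{Lemma}\label{lem:cell}
If $\beta\le\Delta/100$, then for any number $m\geq0$ of bosons in $I$
\begin{multline}\label{cell}
\sum_{i}\left(\mathfrak h_i-g\bar m\phi(x_i)^2\right)+g\sum_{i<j}\delta(x_i-x_j)+\frac U2\bar m^2\\
\geq cU\bar m\left(\sqrt m-\sqrt{\bar m}\right)^2-C\beta-C\beta^2\tau .
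\end{multline}
\end{Lemma}

\begin{proof}
The case $m=0$ is trivial. Otherwise let $m'=\min\{m-1,3\bar m\}$, and lower the pair coupling to $g'\le g$ with $g'(m-1)=gm'$. Write $b=a(\phi)$, $a_x=\phi(x)b+a_x^\perp$, $n=b^*b$, and let $n_+$ count the particles orthogonal to $\phi$. With $R_x=2\phi\, ba^\perp_x+(a_x^\perp)^2$ we have, as in \cite{Sei},
\[
a_x^{*2}a_x^2\geq\phi^4b^{*2}b^2+2\Rea\phi^2b^{*2}R_x .
\]
Moreover $n(n-1)\geq(m-1)(m-2n_+)$. The left side of \eqref{cell} is therefore at least
\begin{multline*}
\sum_i\mathfrak h_i+\frac U2\left(mm'-2m\bar m+\bar m^2\right)-4\beta n_+
+2g(m'-\bar m)\Rea b^*a^\perp(\phi^3)\\
-2g'\Rea b^*n_+a^\perp(\phi^3)+g'\Rea b^{*2}\int\phi^2(a_x^\perp)^2dx .
\end{multline*}
By the Schwarz inequality, the two terms containing $a^\perp(\phi^3)$ are together bounded by
\[
\frac\Delta4n_++\frac{4\beta}\Delta\,U(m'-\bar m)^2\frac m{\bar m}+6\beta n_+ .
\]
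In the last term we write the integral as $\sum_la^\perp(\phi^2u_l)a(u_l)$, where $u_l$ are real eigenfunctions belonging to $\eps_l$. The Schwarz inequality with weights $\eps_l$ bounds this term by
\[
\frac12\sum_i\mathfrak h_i+\frac{g'^2m(m-1)}2\sum_l\frac{a^\perp(\phi^2u_l)a^\perp(\phi^2u_l)^*}{\eps_l}
\le\frac12\sum_i\mathfrak h_i+9\beta^2\left(\tau+\frac{n_+}\Delta\right).
\]
All multiples of $n_+$ are absorbed by the remaining $\frac12\sum_i\mathfrak h_i\geq\frac\Delta2n_+$. Apart from $-9\beta^2\tau$, we are left with at least
\[
\frac U2\left(mm'-2m\bar m+\bar m^2\right)-\frac U{25}(m'-\bar m)^2\frac m{\bar m}.
\]
If $m'=m-1$, this is at least $\frac U4(m'-\bar m)^2-2U\bar m$. If $m'=3\bar m$, it is at least $\frac U4(m\bar m+\bar m^2)$. Either bound implies \eqref{cell}.
\end{proof}

\subsection{Proof of Theorems \ref{thm:en} and \ref{thm:bec}}

The trial function $\psi_0^{\otimes N}$ gives $E\le Ne_0$. For the lower bound we use the identity
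\beq\label{ident}
H-Ne_0=\sum_i\left(h_i-e_0-\gamma\psi_0(x_i)^2\right)+g\sum_{i<j}\delta(x_i-x_j)+\frac{N\gamma}2\int\psi_0^4 .
\eeq
The GP equation reads $\psi_0''=(V+\gamma\psi_0^2-\mu)\psi_0$, with $e_0\le\mu\le2e_0$. The maximum principle gives $\gamma\psi_0^2\le\mu$.

Cut $[0,1]$ along any grid of spacing $d\le(200(1+\mu))^{-1/2}$. On a grid interval with midpoint $x_0$ let $\chi=\cos(\sqrt\mu(x-x_0))$. Then
\beq\label{convex}
\left(\chi^2(\psi_0/\chi)'\right)'=\chi(\psi_0''+\mu\psi_0)\geq0 .
\eeq
Hence the grid interval splits into at most two cells on which $\psi_0/\chi$ is monotone. Call these cells $I_j$.

For an increasing weight $w$ on $[r,s]$, the Schwarz inequality gives $\int w|F-F(s)|^2\le\frac12(s-r)^2\int w|F'|^2$, and similarly for a decreasing weight. Since $\chi^2\geq1/2$, the form $\int\psi_0^2|F'|^2$ in $L^2(\psi_0^2dx)$ has a Neumann gap of at least $(s-r)^{-2}$ on every subinterval $[r,s]$ of a cell. Cutting a cell into $l$ equal pieces shows that its $l$-th nonzero eigenvalue is at least $l^2/d^2$.

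The form of $h-e_0$ at $\psi_0F$ is the sum of these forms over the cells. We fix the cell of each particle and apply Lemma \ref{lem:cell} in $I_j$, with $\mathfrak h$ given by half of the form, $\phi\propto\psi_0$ and $\bar m_j=N\int_{I_j}\psi_0^2$. Here $\Delta=1/(2d^2)$, $\tau\le Cd^2$ and $\beta_j=\gamma\sup_{I_j}\psi_0^2\le\Delta/100$. Furthermore
\[
\sum_j\beta_j\le C\gamma\left(d^{-1}+\int|(\psi_0^2)'|\right)\le C\gamma/d ,
\]
because $\|\psi_0'\|^2\le e_0$. Thus \eqref{ident} yields
\beq\label{basic}
H-Ne_0\geq\frac12\sum_i(h_i-e_0)+c\sum_jU_j\bar m_j\left(\sqrt{N_{I_j}}-\sqrt{\bar m_j}\right)^2-\frac{C\gamma}d .
\eeq
Both theorems follow by choosing the largest allowed $d$ and taking the expectation in $\Psi$. \qed

\section{BEC for Large $\gamma$}

Fix $0<\alpha<1$ and $A>0$. We call $V$ {\it admissible} if
\beq\label{adm}
V(J)\le\alpha\gamma|J|+A\sqrt\gamma\qquad\text{for all intervals }J .
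\eeq
This means that on scales well above the healing length $\gamma^{-1/2}$, the averages of $V$ are below the mean interaction potential $\gamma$. From now on constants may depend on $\alpha$ and $A$.

\begin{Theorem}[Depletion for large $\gamma$]\label{thm:main}
There are $c,C,\gamma_0>0$ such that for all admissible $V$ and $\gamma_0\le\gamma\le N^2$
\beq\label{main}
c\,\frac{\sqrt\gamma}N\le1-\frac{N_0}N\le C\,\frac{\sqrt\gamma\,\ln\gamma}N .
\eeq
In particular, there is complete BEC in $\psi_0$ if $\gamma\ll(N/\ln N)^2$.
\end{Theorem}

\begin{Corollary}[Poisson scatterers]\label{cor}
Let $V=\sigma\sum_i\delta(x-z_i)$, where the $z_i$ are Poisson points of density $\nu\geq2$. If
\beq\label{poisson}
\nu\sigma\le\alpha\gamma\qquad\text{and}\qquad\sigma\ln\nu\le A\sqrt\gamma ,
\eeq
then the conclusion of Theorem \ref{thm:main} holds, with other constants depending only on $\alpha$ and $A$, with probability at least $1-\nu^{-2}$.
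\end{Corollary}

For example, one may take $\gamma=N^{2-\eps}$ and $\nu=\sigma=N^{1-\eps}$ with small $\eps>0$.

\begin{Theorem}[Optimality of the logarithm]\label{thm:ring}
For $V=0$ and periodic boundary conditions, and all sufficiently large $N$ and $\gamma$,
\beq
c\min\left\{1,\frac{\sqrt\gamma\ln\gamma}N\right\}\le1-\frac{N_0}N\le C\min\left\{1,\frac{\sqrt\gamma\ln\gamma}N\right\}.
\eeq
\end{Theorem}

The last two statements are proved in the appendices. The rest of this section proves Theorem \ref{thm:main}.

\subsection{Preliminaries}

We multiply lengths by $\sqrt\gamma$ and divide energies by $\gamma$. The Hamiltonian keeps the form \eqref{ham}, now on $[0,L]$, with
\[
L=\sqrt\gamma,\qquad K=N/L\geq1,\qquad g=1/K,\qquad V(J)\le\alpha|J|+A .
\]
Thus $K$ is the number of particles per healing length. The function $\psi(x)=\psi_0(x/L)$ satisfies $\int\psi^2=L$ and $-\psi''+V\psi+\psi^3=\mu\psi$, where $\mu\geq L^{-1}\int\psi^4\geq1$.

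Let $f_R$ be the normalized Dirichlet ground state of $-\partial^2$ on a subinterval of length $R$. Its superlevel sets are intervals, so
\beq\label{trial}
\langle f_R,(-\partial^2+V)f_R\rangle\le\pi^2/R^2+\alpha+2A/R .
\eeq
The choice $R=L$ shows that $\psi^2\le\mu\le C$ and $E\le CN$. Now fix $R$ so that the right side of \eqref{trial} is at most $(1+\alpha)/2$. Since $-\partial^2+V+\psi^2\geq\mu$, we get $\int\psi^2f_R^2\geq(1-\alpha)/2$, wherever the subinterval is placed. Harnack's inequality for the GP equation, together with \eqref{convex} next to a Dirichlet end point, then gives
\beq\label{psi}
c\le\psi\le C\ \text{ on }[1,L-1],\qquad\psi(x)\le C\psi(x')\ \text{ for }0\le x\le x'\le3 .
\eeq
The reflection of the second statement holds at the right end.

Until Subsection \ref{ss:lower} we assume $K\geq K_0\ln L$, with a large constant $K_0$ to be chosen last. Otherwise $N\le K_0L\ln L$, and the upper bound in \eqref{main} is trivial. A quantity is called {\it negligible} if it is $O(N^Ce^{-cK})$. For large $K_0$ all such quantities below are $O(N^{-10})$.

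\subsection{Local Estimates}

Let $H_n$ be the Hamiltonian of $n$ particles with the same $V$ and $g$, without symmetry restriction, and $E_n$ its ground state energy. Clearly $E_n$ increases with $n$. Adding a particle in the state $f_L$ shows that
\beq\label{chem}
E_n-E_{n-1}\le C\qquad\text{for }n\le N .
\eeq

\begin{Lemma}\label{lem:dens}
For $n\le N$ and every $z$,
\beq\label{dens}
\sum_{i=1}^n\delta(x_i-z)\le H_n-E_n+CK .
\eeq
\end{Lemma}

\begin{proof}
Let $\Phi$ be the $n$-particle ground state in the potential $V-\delta_z$, and $\varrho$ its density. Its energy is at least $E_n-\varrho(z)$, so it suffices to show $\varrho\le CK$. For $d\le1$ let $M$ be the maximum of $d^{-1}\int_J\varrho$ over intervals $J$ of length $d$.

Both \eqref{gsr} and \eqref{chem} hold for the modified potential. Apply \eqref{gsr} with $F=e^{-|x_1-y|}$, bound the Hamiltonian of the other particles by its ground state energy, and use $\delta_z\le\frac12(1-\partial^2)$. This gives
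\[
\frac12\|\partial_1(F\Phi)\|^2+g\sum_{j>1}\langle F\Phi,\delta(x_1-x_j)F\Phi\rangle\le C\|F\Phi\|^2\le CM/n .
\]
Hence the kinetic and interaction energy within distance $1$ of any point $y$ is at most $CM$, and by Sobolev's inequality $\varrho\le CM$. These constants do not depend on $d$.

For $m\geq2$ particles in $J$, with Neumann conditions, that energy is
\[
\sum_{i\neq j}\left(\frac{-\partial_i^2}{m-1}+\frac g2\delta(x_i-x_j)\right)\geq cm\min\left\{\frac1{d^2},\frac{g(m-1)}d\right\}\geq\frac c{d^2}\left(m-1-\frac Kd\right).
\]
The final bound is trivial for $m\le1$. For a maximizing $J$ we obtain $cd^{-2}(dM-1-K/d)\le CM$. A small fixed $d$ gives $M\le CK$.
\end{proof}

For $y\in[0,L]^k$ put $\Psi_y=L^{k/2}\Psi(y,\cdot)\in L^2([0,L]^{N-k})$. Given a second point $y'$, let $D_i$ be the difference of the values at $y_i'$ and $y_i$ in the $i$-th variable.

\begin{Lemma}\label{lem:loc}
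{\rm(a)} For $k\le K$ and all $y$ we have $\|\Psi_y\|\le C^k$.

{\rm(b)} For $k\le K/4$ and $y,y'\in[1,L-1]^k$ with all $|y_i-y_i'|\le1$, we have $\|\Psi_{y'}^3/\Psi_y^2\|\le C^k$.

{\rm(c)} For each $\eta>0$ there are $\ell_\eta,\kappa_\eta\in(0,1/4]$ with the following property. If $k\le\kappa_\eta K$, $y,y'\in[1,L-1]^k$, all $|y_i-y_i'|\le\ell_\eta$, and $S\subset\{1,\dots,k\}$, then
\[
\Big\|\prod_{i\in S}D_i\Psi_y\Big\|\le C^k\eta^{|S|}.
\]
The constant $C$ does not depend on $\eta$.
\end{Lemma}

\begin{proof}
Let $B^1,\dots,B^k$ be independent Brownian motions with generator $\partial^2$ starting at $y$, and let $X$ denote the paths of the other particles. For $t\le1$, let $\mathcal S$ be the Feynman-Kac integral over $X$, regarded as a function of $X_0$ and normalized by $\mathcal S[u(X_t)]=e^{-t(H_{N-k}-E_{N-k})}u$. Then
\beq\label{fk}
\Psi_y=e^{t(E_N-E_{N-k})}\,\Ex\,\mathcal S\left[e^{-W}u_B(X_t)\right].
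\eeq
Here $u_B=0$ if some $B^i$ has hit a Dirichlet boundary, $u_B=\Psi_{B_t}$ otherwise, and
\[
W=\int_0^t\Big(\sum_iV(B^i_s)+g\sum_{i<j}\delta(B_s^i-B_s^j)+g\sum_{i,l}\delta(B^i_s-X^l_s)\Big)ds
\]
is defined by local times. By \eqref{chem} the prefactor in \eqref{fk} is at most $C^k$.

(a) Let $F_j=\prod_{i\le j}e^{-|x_i-y_i|}$. By \eqref{gsr}, the normalized state proportional to $F_j\Psi$ has energy $E+j$. Integrating \eqref{dens} against $e^{-2|z-y_{j+1}|}$ in this state gives
\[
(N-j)\|F_{j+1}\Psi\|^2\le CK\|F_j\Psi\|^2 .
\]
Thus $\|F_k\Psi\|^2\le(C/L)^k$. Now drop $W$ in \eqref{fk} and take $t=1$. The heat kernel at time $1$ obeys $p(y,x)\le Ce^{-2|x-y|}$, so the Schwarz inequality gives $\|\Psi_y\|^2\le C^kL^k\|F_k\Psi\|^2\le C^k$.

For (b) and (c) we need an exponential moment. Let each $B^i$ be accompanied by a Brownian motion $\tilde B^i$, the $k$ pairs being independent. Let $\mathcal W\geq W$ be the sum of all terms occurring in $W$, for all choices of the members of the pairs involved. If $\lambda\geq1$, $2\lambda k\le K$, and $u$ is an $L^2$-valued function of the pairs, then
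\beq\label{expmom}
\left\|\Ex\,\mathcal S\left[e^{\lambda\mathcal W}u(X_t)\right]\right\|\le e^{C(1+\lambda^2t)k}\left(\Ex\|u\|^2\right)^{1/2}.
\eeq
To see this, first fix the pairs. The other particles then evolve with $H_{N-k}-E_{N-k}$ minus moving delta potentials of total strength $2\lambda kg\le1$. By \eqref{dens} this operator is at least $-C\lambda k$ at each time, so the evolution has norm at most $e^{C\lambda kt}$. (One may mollify the moving potentials, which preserves this bound, and use Fatou's lemma.)

After a Schwarz inequality, we integrate the rest of $\mathcal W$ one pair at a time, in the order $i=k,\dots,1$. Each member of the $i$-th pair sees the potential $V+g\sum_{j<i}(\delta_{B^j_s}+\delta_{\tilde B_s^j})$, whose mass in a unit interval is at most $C$. Its integral over a time $s\le1$ has mean at most $C\sqrt s$, for any starting point. Khas'minskii's lemma on time intervals of length $c\lambda^{-2}$, with a Schwarz inequality to separate the two members, gives a factor $e^{C(1+\lambda^2t)}$ per pair. This proves \eqref{expmom}.

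(b) Take $t=1$ and $Z=\prod_ip(y_i',B^i_1)/p(y_i,B^i_1)$. The Dirichlet heat kernel $p(y,x)$ is comparable to
\[
e^{-(x-y)^2/4}\min\{1,xy\}\min\{1,(L-x)(L-y)\},
\]
uniformly in $L\geq1$; see \cite{PSZ}. Hence $Z\le\prod_iCe^{C|B_1^i-y_i|}$, and the same holds on the circle. Dropping $W$ in \eqref{fk} gives $\Psi_{y'}\le C^k\,\Ex\,\mathcal S[Zu_B]$, with paths starting at $y$. We write $Z=(e^{-W})^{2/3}(Z^3e^{2W})^{1/3}$ and use H\"older's inequality to obtain
\[
\Psi_{y'}^3\le C^k\,\Psi_y^2\ \Ex\,\mathcal S\left[Z^3e^{2W}u_B\right].
\]
Now apply \eqref{expmom} with $\lambda=2$, and (a).

(c) Start $\tilde B^i$ at $y_i'$. Let it move independently of $B^i$ until they meet, and together with $B^i$ afterwards. A vector $\eps\in\{0,1\}^S$ selects one member of each pair with $i\in S$. Extend $W$ and $u_B$ to functions of $\eps\in\mathbb C^S$ that are affine in each coordinate.

Let $r=2+1/\eta$. Let $P$ be the number of pairs that by time $t$ have not met or have hit the boundary. The function $u_B$ depends only on the corresponding coordinates of $\eps$. Therefore, if all $|\eps_i|\le r-1$,
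\[
|W(\eps)|\le r^2\mathcal W\qquad\text{and}\qquad|u_B(\eps)|\le u ,
\]
where $u$ does not depend on $\eps$ and $\|u\|\le(2r)^PC^k$ by (a). The mixed difference of $e^{-W}u_B$ is the integral over $[0,1]^S$ of its mixed derivative. By Cauchy's estimate it is at most $\eta^{|S|}e^{r^2\mathcal W}u$.

Choose first $t\le r^{-4}$ and then $\ell_\eta$ so small that each pair contributes to $P$ with probability at most $(2r)^{-2}$. Then $\Ex(2r)^{2P}\le2^k$. The claim follows from \eqref{expmom} with $\lambda=r^2$, if we set $\kappa_\eta=1/(2r^2)$.
\end{proof}

\begin{Lemma}\label{lem:number}
There are $c_1,c>0$ such that for every interval $I\subset[1,L-1]$ of length $\ell\le1$, in the state $\Psi$,
\[
\Prob(N_I<c_1\ell K)\le e^{-c\ell^2K}.
\]
\end{Lemma}

\begin{proof}
Use the ground state of $H_{N+1}$ as a trial state for $H_N\otimes1$. By symmetry, $E_{N+1}-E_N$ is then at least the ground state energy per particle of $N+1$ particles with coupling $2g$. By Theorem \ref{thm:en} this is at least $1-C/K$. On the other hand, the trial state $f_R\otimes\Psi$ gives
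\[
E_{N+1}-E_N\le\frac{1+\alpha}2+\int f_R(y)^2\|\Psi_y\|^2dy .
\]
Every interval of length $R$ thus contains a point where $\|\Psi_y\|\geq c$. Lemma \ref{lem:loc}(b) and H\"older's inequality give $\|\Psi_{y'}\|^3\le C\|\Psi_y\|^2$ for $|y-y'|\le1$ in $[1,L-1]$. After a bounded number of such steps we find that the density $K\|\Psi_y\|^2$ is at least $cK$ on $[1,L-1]$.

Let $I=[z,z+\ell]$, $\omega(x)=1_I(x)\sin^2(\pi(x-z)/\ell)$ and $Y=\sum_i\omega(x_i)\le N_I$. The density bound also applies to the potential $V+\omega$, which is admissible with $A+1$ in place of $A$. By the variational principle, $H+Y\geq E+4c_1\ell K$ for some $c_1>0$.

Take the expectation in $e^{-sY}\Psi$, with $0\le s\le\ell/(2\pi)$. Since $s^2\omega'^2\le\omega$, \eqref{gsr} gives
\[
-\frac d{ds}\langle e^{-2sY}\rangle=2\langle Ye^{-2sY}\rangle\geq4c_1\ell K\langle e^{-2sY}\rangle .
\]
We integrate up to $s=\ell/(2\pi)$ and use Markov's inequality.
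\end{proof}

\subsection{An Infrared Bound}

Fix a small $\eta$. Then fix $\ell\le\ell_\eta$, so small that \eqref{basic} applies to grids of spacing $\ell$ in the present units. Choose a normalized $\phi\in C_c^\infty(0,\ell)$ with
\[
0\le\phi\le2\ell^{-1/2},\qquad\|\phi-\ell^{-1/2}\|_{L^2(0,\ell)}\le\eta .
\]
Constants may now depend on these choices, {\it except those raised to the power $k$}. This is what allows us to choose $\eta$ small in the estimates below.

For $z\in\Lambda=[1,L-2]$ put $I_z=[z,z+\ell]$, $\phi_z=\phi(\cdot-z)$, and
\[
b_z=a(\phi_z),\qquad b_z'=a(\partial_z\phi_z),\qquad n_z=b_z^*b_z .
\]
Let $q=1-|\phi_z\rangle\langle\phi_z|$ on $L^2(I_z)$, and let $\mathsf M$ denote averaging over $I_z$. Set $m_0=c_1\ell K$ and $k_0=\lfloor\min\{\kappa_\eta K,m_0/4\}\rfloor$.

We expand $q=q\mathsf M+q(1-\mathsf M)$ in each variable. Here $\|q\mathsf M\|\le\eta$, and a product of factors $1-\mathsf M$ is an average of mixed differences. Lemma \ref{lem:loc}(c) therefore gives
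\beq\label{qq}
\ell^{-k}\int_{I_z^k}\|q_2\cdots q_k\Psi_y\|^2dy\le C^k\eta^{2k-2}\qquad(k\le k_0).
\eeq
With $(m)_k=m(m-1)\cdots(m-k+1)$, we also have
\beq\label{comb}
\frac{(N)_k}{(m)_k}\left(\frac\ell L\right)^k\le\left(\frac4{c_1}\right)^k\qquad(k\le k_0,\ m\geq m_0/2).
\eeq
Now $\langle(N_{I_z}-n_z)_k\rangle=(N)_kL^{-k}\int_{I_z^k}\|q_1\cdots q_k\Psi_y\|^2dy$. For small $\eta$ it follows that
\beq\label{fact}
\left\langle(N_{I_z}-n_z)_{k_0}\right\rangle\le Ce^{-cK}\,(m_0/2)_{k_0}.
\eeq
Together with Lemma \ref{lem:number} this implies
\beq\label{tail}
\Prob(n_z<m_0/2)\le Ce^{-cK}.
\eeq

The following operator will represent the gradient of the phase:
\[
\mathcal J_z=b_z^*(n_z+1)^{-1}b_z'-{\rm h.c.}
\]

\begin{Lemma}[Infrared bound]\label{lem:ir}
There are vectors $\Phi_z$ such that $\|\mathcal J_z\Psi-\Phi_z\|$ is negligible, uniformly in $z$, and
\beq\label{ir}
\left|\int_\Lambda w(z)\langle\Xi,\Phi_z\rangle\,dz\right|^2\le\frac CK\,\|w\|_2^2\,\langle\Xi,(H-E)\Xi\rangle
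\eeq
for all $w\in L^2(\Lambda)$ and all symmetric $\Xi$ in the form domain.
\end{Lemma}

\begin{proof}
The operator $\mathcal J_z$ preserves the set of particles in $I_z$. Denote their number by $m$. If $m-1$ objects, of which $n$ are marked, are put in random order, the first marked one has mean position $m/(n+1)$. (For $n=0$ count the position as $m$.) Apply this to the joint eigenvalues of the projections $q_i$, marking those with $q_i=0$. We obtain
\beq\label{expand}
\mathcal J_z=\sum_{k=1}^m\frac1{(m)_k}\sum_{i_1,\dots,i_k}\mathsf j_{i_1}q_{i_2}\cdots q_{i_k},\qquad\mathsf j=|\phi_z\rangle\langle\partial_z\phi_z|-|\partial_z\phi_z\rangle\langle\phi_z| ,
\eeq
where the inner sum runs over distinct particles in $I_z$.

Let $\Phi_z$ be the part of $\mathcal J_z\Psi$ with $m\geq m_0$ and $k\le k_0$. The part with $m<m_0$ is negligible by Lemma \ref{lem:number}. For $m\geq m_0$ and $k>k_0$, convexity bounds the squared norm of the $k$-th term by
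\[
\|\mathsf j\|^2\left\langle(N_{I_z}-n_z)_{k_0}\right\rangle/(m_0)_{k_0}.
\]
By \eqref{fact} the sum of these terms is negligible as well.

Let $k\le k_0$ and $T=\mathsf j_1q_2\cdots q_k$. Consider the pointwise product $G_y=\Psi_y\,(T\Psi)_y$. Since $T$ is real and antisymmetric, $\int_{I_z^k}G_y\,dy=0$ for every configuration $X$ of the other particles. Hence
\[
G=\sum_{i=1}^k\mathsf M_1\cdots\mathsf M_{i-1}(1-\mathsf M_i)G=\sum_{i=1}^k\partial_i\Gamma^i ,
\]
where $\Gamma^i$ vanishes when $y_i$ is an end point of $I_z$, and $|\Gamma^i|\le2\,\mathsf M_1\cdots\mathsf M_i|G|$.

The vector $(T\Psi)_y$ is an integral of the vectors $\Psi_{y'}$ against a measure of total variation at most $C\,5^k$. Since $\Psi_y^2\Psi_{y'}\le\Psi_y^3+\Psi_{y'}^3$, Lemma \ref{lem:loc}(b) gives, for all $y,y''\in I_z^k$,
\[
\|G_y/\Psi_{y''}\|^2\le\|(T\Psi)_y\|\ \|\Psi_y^2(T\Psi)_y/\Psi_{y''}^2\|\le C\,C^k\|(T\Psi)_y\| .
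\]
By Jensen's inequality and \eqref{qq},
\beq\label{flux}
\ell^{-k}\int_{I_z^k}\|\Gamma^i_y/\Psi_y\|^2dy\le C\,C^k\eta^{k}.
\eeq

Write $\Xi=F\Psi$. After an integration by parts, the $k$-th term of $\langle\Xi,\Phi_z\rangle$ is
\[
-\sum_{i=1}^k\int\partial_i\bar F\ \Gamma^i\,d\pi,\qquad d\pi=1_{m\geq m_0}\,\frac{(N)_k}{(m)_kL^k}\,1_{I_z^k}(y)\,dy\,dX .
\]
Note that $m=k+N_{I_z}(X)$ does not depend on $y$. By symmetry,
\[
\int|\partial_iF|^2\Psi_y^2\,d\pi\le\frac{\mathcal E_z}{m_0},\qquad\mathcal E_z=\sum_{j=1}^N\int1_{I_z}(x_j)|\partial_jF|^2\Psi^2 .
\]
By \eqref{comb} and \eqref{flux}, $\int|\Gamma^i/\Psi_y|^2d\pi\le C4^{-k}$ if $\eta$ is small. The Schwarz inequality and summation over $k$ give $|\langle\Xi,\Phi_z\rangle|^2\le C\mathcal E_z/K$. Finally, $\int_\Lambda\mathcal E_z\,dz\le\langle\Xi,(H-E)\Xi\rangle$ by \eqref{gsr}.
\end{proof}

\subsection{Upper Bound}

\subsubsection{The Classical Field}
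We use the Segal-Bargmann representation. Let $\zeta$ be complex white noise on $[0,L]$. Its $L^2$ space is the tensor product of two Fock spaces, with annihilation operators $a_x=\delta/\delta\bar\zeta(x)$ and $\tilde a_x=\delta/\delta\zeta(x)$. For real $f$, multiplication by $\zeta(f)$ equals $a(f)+\tilde a(f)^*$.

We identify $\Psi$ with its product with the vacuum of the second factor, and let $\Pi$ be the projection on that vacuum. The second quantized $H$ acts on the first factor. Expectations $\Ex$ now refer to the Gaussian measure weighted by $|\Psi(\zeta)|^2$. In particular,
\beq\label{anti}
\Ex|\zeta(f)|^2=\|a(f)\Psi\|^2+\|f\|^2 .
\eeq
For $\|f\|=1$, the law of $|\zeta(f)|^2$ is a mixture of the densities $s^ne^{-s}/n!$, with $n$ distributed like $a(f)^*a(f)$.

The field $\zeta_z=\zeta(\phi_z)$ is smooth in $z$. Any fixed moment of $\zeta_z$ or $\zeta_z'$ is $O(N^C)$. By \eqref{tail}, the event $|\zeta_z|^2\le m_0/4$ has negligible probability for each $z$. Define
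\[
\mathcal B=\Big\{\min_{z\in\Lambda}|\zeta_z|^2\le m_0/16\Big\}.
\]
On $\mathcal B$, either $|\zeta_1|^2\le m_0/4$ or $\int_\Lambda1_{|\zeta_z|^2\le m_0/4}|\zeta_z'|\,dz\geq\sqrt{m_0}/4$. Hence $\mathcal B$ has negligible probability. The same is true for the weight $N^{-1}\int|a_x\Psi(\zeta)|^2dx$, because removing a particle lowers $n_z$ by at most one.

Take a smooth $0\le\chi\le1$ that vanishes on $[0,1/32]$ and equals $1$ on $[1/16,\infty)$, and set
\[
\vartheta_z=\chi(|\zeta_z|^2/m_0)\ {\rm Im}\,(\zeta_z'/\zeta_z).
\]
Outside $\mathcal B$ this is the derivative of a continuous argument of $\zeta_z$. Since $\partial_z\phi_z\perp\phi_z$, a Gaussian integration in the mode $\phi_z$ gives
\[
2i\,\Pi\vartheta_z\Pi=b_z^*\frac{\hat\chi(n_z)}{n_z+1}b_z'-{\rm h.c.},\qquad\hat\chi(n)=\int_0^\infty\chi(s/m_0)\frac{s^ne^{-s}}{n!}\,ds .
\]
For $n\geq m_0/2-1$ we have $1-\hat\chi(n)\le Ce^{-cK}$. By \eqref{tail},
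\beq\label{link}
\|2i\,\Pi\vartheta_z\Psi-\mathcal J_z\Psi\|\quad\text{is negligible.}
\eeq

\subsubsection{Long Wavelengths}
For $p\in(\pi/|\Lambda|)\{1,2,\dots\}$ let
\[
w(z)=\sqrt{2/|\Lambda|}\ p^{-1}\sin(p(z-1)),\qquad\Theta=\Theta^{(p)}=\int_\Lambda w(z)\vartheta_z\,dz .
\]
We claim that
\beq\label{mode}
\Ex\,\Theta^2\le\frac CK\left(1+\frac1p\right).
\eeq

Let $\Theta_x$ and $\Theta_{xx}$ be the first and second derivatives of $\Theta$ with respect to $\bar\zeta(x)$. Outside $\mathcal B$ we have $\Theta=-\int w'(z)\arg\zeta_z\,dz$, and so
\[
\Theta_x=-\frac i2\int_\Lambda w'(z)\frac{\phi_z(x)}{\bar\zeta_z}\,dz,\qquad|\Theta_x|+|\partial_x\Theta_x|+|\Theta_{xx}|\le\frac C{\sqrt{KL}} .
\]
On $\mathcal B$ these three quantities are at most $CL\int_\Lambda(1+|\zeta_z'|)dz$. By the Schwarz inequality, $\mathcal B$ therefore contributes negligibly to the integrals that follow.

The random variable $\Theta$ and these derivatives have all Gaussian moments, and $\Psi$ lies in a fixed Wiener chaos. Thus $\Theta\Psi$ and $\Theta^2\Psi$ are in the form domain of $H$. We subtract $\Rea\langle\Theta^2\Psi,(H-E)\Psi\rangle=0$ and apply the Leibniz rule to $a_x$. This gives
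\begin{multline*}
\langle\Theta\Psi,(H-E)\Theta\Psi\rangle=\int\Big(\|(\partial_x\Theta_x)\Psi\|^2+V(x)\|\Theta_x\Psi\|^2\\
+\frac g2\|2\Theta_xa_x\Psi+\Theta_{xx}\Psi\|^2-g\,\Rea\langle a_x^2\Psi,\Theta_x^2\Psi\rangle\Big)dx .
\end{multline*}
We have $V([0,L])\le CL$, $g\int\|a_x\Psi\|^2dx=L$ and $g\int\|a_x^2\Psi\|dx\le(2gLE)^{1/2}\le CL$. The right side is therefore at most $C/K$.

Since $\Theta$ is invariant under a global phase rotation of $\zeta$, it conserves the difference of the two particle numbers. So $\Theta\Psi$ has at least $N$ particles in the first factor, and $H-E\geq0$ on such vectors. As $\Pi$ commutes with $H$, the $N$-particle vector $\Xi=\Pi\Theta\Psi$ satisfies
\[
\langle\Xi,(H-E)\Xi\rangle\le C/K .
\]
By \eqref{link}, $2i\,\Xi$ differs negligibly from $\int w(z)\Phi_z\,dz$. Lemma \ref{lem:ir} with $\|w\|_2=1/p$ now gives $\|\Xi\|^2\le C/(Kp)$, up to a negligible term. Finally,
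\[
\|(1-\Pi)\Theta\Psi\|^2\le\int\|\tilde a_x\Theta\Psi\|^2dx=\int\|\Theta_x\Psi\|^2dx\le C/K .
\]
This proves \eqref{mode}.

\subsubsection{Short Wavelengths and the Modulus}
Let $u(x)=a_x\Psi/\psi(x)$. In the present units, \eqref{basic} and $E\le Ne_0$ imply
\beq\label{kin}
\int_0^L\psi^2\|u'\|^2dx\le CL .
\eeq
Let $\psi_z$ be the normalized restriction of $\psi$ to $I_z$. Put $\bar m_z=K\int_{I_z}\psi^2$ and $Q_z=N_{I_z}-a(\psi_z)^*a(\psi_z)$. Then
\beq\label{local}
\int_\Lambda\left\langle Q_z+\left(\sqrt{N_{I_z}}-\sqrt{\bar m_z}\right)^2\right\rangle dz\le CL .
\eeq
For the first term, use \eqref{kin}, \eqref{psi} and the Poincar\'e inequality on $I_z$. For the second, average \eqref{basic} over translations of the grid. The weights $U_j\bar m_j$ are at least $c$ by \eqref{psi}, and the two cells of a grid interval are combined by the triangle inequality in $\mathbb R^2$.

The description of the law of $|\zeta(\psi_z)|^2$ and \eqref{local} give
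\[
\int_\Lambda\Ex\left(|\zeta(\psi_z)|-\sqrt{\bar m_z}\right)^2dz\le CL .
\]
If $f$ is supported in $I_z$ and orthogonal to $\psi$, then $\Ex|\zeta(f)|^2\le\|f\|^2(1+\langle Q_z\rangle)$ by \eqref{anti}. Let $\xi_z=\langle\phi_z,\psi\rangle$, so that $c\le\xi_z\le C$ and $|\xi_z'|\le C$. We apply the last bound to the two functions
\[
\phi_z-\langle\phi_z,\psi_z\rangle\psi_z\qquad\text{and}\qquad\partial_z\phi_z-(\xi_z'/\xi_z)\phi_z .
\]
Note that $\langle\phi_z,\psi_z\rangle\sqrt{\bar m_z}=\xi_z\sqrt K$, and that subtracting a real multiple of $\zeta_z$ from $\zeta_z'$ does not change $\vartheta_z$. We obtain
\beq\label{short}
\int_\Lambda\Ex\left(|\zeta_z|/\xi_z-\sqrt K\right)^2dz\le CL,\qquad\int_\Lambda\Ex\,\vartheta_z^2\,dz\le\frac{CL}K .
\eeq

\subsubsection{The Depletion}
Let $\theta(z)$ be the primitive of $\vartheta_z$ with mean zero on $\Lambda$. Its cosine coefficients are $-\Theta^{(p)}$. For $p\le1$ we use \eqref{mode}. For $p>1$ we use \eqref{short} and Bessel's inequality, which gives $\sum_{p>1}(\Theta^{(p)})^2\le\int\vartheta_z^2\,dz$. Altogether
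\[
\Ex\int_\Lambda\theta(z)^2dz\le\frac{CL\ln L}K .
\]
Outside $\mathcal B$, the phases of $\zeta_z$ and $e^{i\theta(z)}$ agree up to a factor independent of $z$. With \eqref{anti} and \eqref{short} we conclude that
\[
\iint_{\Lambda^2}\left\|\frac{b_z\Psi}{\xi_z}-\frac{b_{z'}\Psi}{\xi_{z'}}\right\|^2dz\,dz'\le\iint_{\Lambda^2}\Ex\left|\frac{\zeta_z}{\xi_z}-\frac{\zeta_{z'}}{\xi_{z'}}\right|^2dz\,dz'\le CL^2\ln L .
\]
The vector $b_z\Psi/\xi_z$ is a weighted average of $u$ over $I_z$. By \eqref{kin} there is thus a vector $v$ with $\int_\Lambda\|u-v\|^2\le CL\ln L$. For $x\le1\le x'\le2$, \eqref{psi} gives
\[
\psi(x)^2\|u(x)-u(x')\|^2\le C\int_0^2\psi^2\|u'\|^2\le CL ,
\]
and similarly at the right end. Therefore
\[
N-N_0\le\int_0^L\|a_x\Psi-\psi(x)v\|^2dx\le CL\ln L ,
\]
which is the upper bound in \eqref{main}.

\subsection{Lower Bound}\label{ss:lower}

Here we assume only that $K\geq1$ and that $L$ is large. We first show that correlations lower the energy by an amount of order $L$.

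Take at least $L/2$ disjoint unit intervals $J_j\subset[1,L-1]$. By \eqref{psi} we can choose $f_j\in C_c^1(J_j)$ with
\[
\int f_j\psi^2=0,\qquad|f_j|\le\tfrac12,\qquad|f_j'|\le C,\qquad\int f_j^2\geq c .
\]
Let $\varphi_j=\arcsin(f_j/\sqrt K)$ and
\[
G_j=\cos\Big(\sum_i\varphi_j(x_i)\Big)-\prod_i\cos\varphi_j(x_i).
\]
Consider the product measure with one-particle density $\psi^2/L$. Conditionally on which particles lie in which $J_j$, the $G_j$ are independent and have mean zero. For $0<s\le1/4$ the trial function
\[
\prod_j(1+sG_j)^{1/2}\prod_i\frac{\psi(x_i)}{\sqrt L}
\]
is therefore normalized. It has the same density as the product state, because the mean of $G_j$ given $x_1$ vanishes. The mean of $G_j$ given $x_1=x_2=x$ is
\[
-\frac{f_j(x)^2}K\left(\frac1L\int\psi^2\cos\varphi_j\right)^{N-2}\le-c\,\frac{f_j(x)^2}K .
\]
Each interval thus lowers the interaction energy by at least $csgK=cs$. Since $|\partial_iG_j|\le2|\varphi_j'(x_i)|$, it contributes at most $Cs^2$ to $\sum_i(h_i-e_0)$. For small $s$, \eqref{ident} gives
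\beq\label{gain}
E\le Ne_0-cL .
\eeq

Now apply Lemma \ref{lem:cell} on $[0,L]$, with $m=\bar m=N$, $\phi=\psi/\sqrt L$ and $\mathfrak h=h-e_0+\Delta(1-|\phi\rangle\langle\phi|)$. We have $\beta\le C$. Since $h-e_0\geq-\partial^2-\mu$, also $\tau\le CL/\sqrt\Delta$ for large $\Delta$. The expectation in $\Psi$ yields
\[
E-Ne_0+\Delta(N-N_0)\geq-C-CL/\sqrt\Delta .
\]
For a large constant $\Delta$, this and \eqref{gain} give $N-N_0\geq cL$. The proof of Theorem \ref{thm:main} is complete. \qed

\section{Conclusions}

\noindent 1. In any nonnegative potential, the corrections to the GP energy per particle and to the condensate fraction are $O(1/N)$. The potential enters the bounds only through $e_0$ and $e_1$. By \eqref{gain} and \eqref{main}, the power of $N$ cannot be improved.
\smallskip

\noindent 2. In admissible potentials, complete BEC holds for $\gamma\ll(N/\ln N)^2$ and fails for $\gamma=N^2$. For the homogeneous ring the first condition is exactly the threshold.
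\smallskip

\noindent 3. Two questions remain open. The logarithm in the lower bound is proved only for the homogeneous ring. For scatterers that violate \eqref{adm}, and in particular in the localized regime of \cite{SYZ}, we have only Theorem \ref{thm:bec} and do not determine the threshold.

\section{Appendix 1: The Homogeneous Ring}

We prove the lower bound in Theorem \ref{thm:ring}; the upper bound follows from Theorem \ref{thm:main}. We return to the original units and put $\varkappa=\gamma/(2N)$ and $v=\min\{N,\sqrt\gamma\}$.

We use the following facts about the Bethe ansatz \cite{LL,YY,Dor}. For real $n_1\le\dots\le n_N$, the equations
\beq\label{bethe}
k_j+\sum_l2\arctan\frac{k_j-k_l}\varkappa=2\pi\left(n_j+j-\frac{N+1}2\right)
\eeq
have a unique real solution, and $k_1<\dots<k_N$. The integer vectors $n$ label a complete orthogonal set of eigenstates, with energy $E(n)=\sum k_j^2$ and momentum $P=\sum k_j=2\pi\sum n_j$. The ground state has $n=0$; we call its solution $k^0$.

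\begin{Lemma}
If $|P|\le\pi N$, then $E(n)-E\geq v|P|/4$.
\end{Lemma}

\begin{proof}
Replace $n$ by $sn$ in \eqref{bethe} and differentiate in $s\in[0,1]$. This gives $(1+\mathcal L)\dot k=2\pi n$, where
\[
(\mathcal Lu)_j=\sum_lr_{jl}(u_j-u_l),\qquad r_{jl}=\frac{2\varkappa}{\varkappa^2+(k_j-k_l)^2}.
\]
We have
\[
(\mathcal Lu)_j-(\mathcal Lu)_{j+1}=\sum_l(r_{j+1,l}-r_{jl})(u_l-u_j)-(u_{j+1}-u_j)\sum_lr_{j+1,l}.
\]
If $u$ is nondecreasing, every term of the first sum is nonnegative. Hence $1-\eps\mathcal L$ preserves nondecreasing vectors for small $\eps>0$. By the Neumann series, so does $(1+\mathcal L)^{-1}$. It follows that $k_j-k_j^0$ is nondecreasing in $j$.

Equation \eqref{bethe} is equivalent to
\beq\label{bethe2}
k_j=2\pi n_j+\sum_{l\neq j}2\arctan\frac\varkappa{k_j-k_l}.
\eeq
Multiply by $k_j$ and sum. Since $x\arctan(\varkappa/x)$ increases for $x>0$, and all gaps of $k$ are at least those of $k^0$,
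\[
E(n)-E\geq2\pi\sum_jn_jk_j\geq2\pi\sum_jn_jk^0_j=2\pi\sum_{j<N}(n_{j+1}-n_j)\sum_{l>j}k_l^0 .
\]
The second step is Chebyshev's sum inequality.

Let $v_j$ be the mean of $k_l^0-k_i^0$ over $i\le j<l$. Then $\sum_{l>j}k_l^0=v_j\,j(N-j)/N$. Summing \eqref{bethe2} for $n=0$ over the indices above $j$ and using Jensen's inequality gives $v_j\geq2N\arctan(\varkappa/v_j)$. Thus $v_j\geq v/2$, and
\[
E(n)-E\geq\frac{\pi v}2\sum_{j<N}(n_{j+1}-n_j)\min\{j,N-j\}.
\]
Since $P/2\pi=Nn_1+\sum_j(n_{j+1}-n_j)(N-j)$, the last sum is at least the distance of $P/2\pi$ from $N\mathbb Z$.
\end{proof}

We finish with the uncertainty argument of Pitaevskii and Stringari \cite{PS}. Let $\rho_p=\sum_je^{ipx_j}$, with $p\in2\pi\mathbb Z$ and $0<|p|\le\pi N$. By \eqref{gsr}, $\langle\rho_p\Psi,(H-E)\rho_p\Psi\rangle=Np^2$. The lemma then gives $\|\rho_p\Psi\|^2\le4N|p|/v$.

Let $\hat a_p$ annihilate a particle of momentum $p$, and let $N_p=\langle\hat a_p^*\hat a_p\rangle$. Then
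\[
N_0-N_p=\langle[\hat a_0^*\hat a_p,\rho_p]\rangle\le2\sqrt{N(N_p+1)}\ \|\rho_p\Psi\| .
\]
If $N_0<3N/4$ there is nothing to prove. Otherwise $N_0-N_p\geq N/2$, and so $N_p+1\geq v/(64|p|)$. Summing over $0<|p|\le v/128$ gives $N-N_0\geq cv\ln v$ for large $v$. This proves Theorem \ref{thm:ring}. \qed

\section{Appendix 2: Poisson Scatterers}

To prove Corollary \ref{cor}, we check \eqref{adm} with the parameters $\alpha'=(1+\alpha)/2$ and $A'=MA$, for a large $M$. Suppose an interval $J$ containing $n$ scatterers violates this condition. By \eqref{poisson},
\[
n>M\ln\nu\qquad\text{and}\qquad\nu|J|<n\alpha/\alpha' .
\]
So some scatterer is followed by at least $n-1$ others within the distance $n\alpha/(\alpha'\nu)$. The expected number of such scatterers is at most $\nu$ times the probability that a Poisson variable of mean $n\alpha/\alpha'$ is at least $n-1$. Since $\alpha<\alpha'$, Chernoff's bound shows that this number is at most $C\nu e^{-cn}$. The sum over $n>M\ln\nu$ is at most $\nu^{-2}$ if $M$ is large, depending only on $\alpha$. \qed

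\end{document}
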